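# A two-point proof of the interior estimates for fully nonlinear equations in conformal geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the interior gradient estimate of S. Chen and X.-J. Wang for equations prescribing a concave symmetric function of the eigenvalues of the Schouten tensor. The equation is evaluated at two points and is never differentiated. No blow-up argument, Liouville theorem or second derivative estimate is used. The proof applies to $C^2$ solutions, nonsmooth operators and Lipschitz right hand sides. The second derivative estimate then follows by a short standard computation.

## 1. Introduction

Consider a compact smooth Riemannian manifold $(\mathcal M,g_0)$ of dimension $n\ge3$. For a metric $g$ conformal to $g_0$, write
$$A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}g\Big)$$
for its Schouten tensor, and $\lambda(A_g)$ for the eigenvalues of $A_g$ relative to $g$. We are concerned with local estimates for the equation
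$$f(\lambda(A_g))=\varphi,\qquad g=v^{\frac4{n-2}}g_0 .\tag{1.1}$$
Here $f$ is a continuous function on the closure of an open, convex, symmetric cone $\Gamma\subset\mathbf R^n$, with
$$\Gamma_n:=\{\lambda_i>0\ \text{for all } i\}\subset\Gamma\subset\Gamma_1:=\Big\{\sum\lambda_i>0\Big\}.$$
We assume that

- (a) $f$ is positive in $\Gamma$ and vanishes on $\partial\Gamma$;
- (b) $f$ is concave and symmetric;
- (c) $f(t\lambda)=t^\alpha f(\lambda)$ for $t>0$, where $0<\alpha\le1$.

These are the hypotheses of Wang [W], without the strict monotonicity of $f$, which we do not need. Examples are $\sigma_k^{1/k}$, the quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$, and nonsmooth functions such as the sum of the $k$ smallest $\lambda_i$. We call $v$ *admissible* if $\lambda(A_g)\in\overline\Gamma$, so degenerate solutions are allowed.

If $h$ is any metric in the conformal class and $g=e^{-2w}h$, then
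$$A_g=\nabla^2w+\nabla w\otimes\nabla w-\tfrac12|\nabla w|^2h+A_h,\tag{1.2}$$
where derivatives and norms are those of $h$. We will make use of the freedom to choose $h$.

The basic local fact about (1.1) is that an upper bound for $v$ alone controls $\nabla\log v$. Guan and G. Wang [GW] proved this for $\sigma_k^{1/k}$. For general concave $f$ it is the main theorem of [W], where it is deduced by blow-up from a second derivative estimate and the Liouville theorem of Y.Y. Li [L1]. Li found that deduction independently [L2]. Chen [Ch] gave a direct proof, the shortest earlier one known to us, by applying the maximum principle to a cut-off multiple of $\Delta w+|\nabla w|^2$. The concavity assumption was removed in [L2], and larger cones were treated in [CLL], again through Liouville theorems. For complex Hessian equations, a similar use of a Liouville theorem has recently been avoided in [CL, GS].

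In this paper we obtain the gradient estimate by maximizing $w(x)-w(y)-\omega(\operatorname{dist}(x,y))$, for an explicit concave function $\omega$, and substituting three vector fields into the second variation formula.

Section 2 contains the statements and a comparison with earlier arguments. The gradient estimate is proved in Section 3, and the second derivative estimate in Section 4.

## 2. Main results

In both theorems $B_r(0)\subset\mathcal M$ is a geodesic ball, $\varphi$ is bounded and nonnegative, and derivatives are taken with respect to $g_0$.

**Theorem 2.1.** *Suppose that $\varphi$ is Lipschitz. Every positive admissible solution $v\in C^2$ of (1.1) in $B_r(0)$ satisfies*
$$\frac{|\nabla v|}{v}(0)\le C,\tag{2.1}$$
*where $C$ is determined by $n$, $r$, $g_0$, $\alpha$, $f(1,\dots,1)$ and upper bounds for $\|\varphi\|_{C^{0,1}}$ and $\sup v$.*

**Theorem 2.2.** *Suppose that $\nabla^2\varphi\ge-Kg_0$. Every positive admissible solution $v\in C^4$ of (1.1) in $B_r(0)$ satisfies*
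$$\frac{|\nabla^2 v|}{v}(0)\le C,\tag{2.2}$$
*where $C$ is determined by $n$, $r$, $g_0$, $\alpha$, $f(1,\dots,1)$ and upper bounds for $K$, $\sup\varphi$ and $\sup v$.*

The condition $\nabla^2\varphi\ge-Kg_0$ means that $\varphi(\gamma(t))+Kt^2/2$ is convex along unit speed geodesics $\gamma$. It is the hypothesis made in [W] for both estimates. It bounds the Lipschitz constant of $\varphi$ in $B_{r/2}(0)$ in terms of $K$, $r$ and $\sup\varphi$. Hence the two theorems contain Theorems 2.1 and 2.2 of [W]. We do not repeat the applications to existence given there.

*Remark 2.1.* The simplification lies in the proof of Theorem 2.1. Both [Ch] and [W] reach it by differentiating the equation twice and commuting fourth derivatives. In [W] this is followed by compactness and the Liouville theorem. In [Ch] the gradient is not yet controlled during the computation, so terms of size $|\nabla^2w|^2$ and $|\nabla^2w||\nabla w|^2$ must be tracked through the once and twice differentiated equations until they cancel. That argument also uses $v\in C^4$ and second derivatives of $f$ and $\varphi$.

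In Section 3 no third derivative of the solution appears and there are no cut-off terms. The only term quadratic in the gradient is one explicit diagonal matrix, and everything else is estimated crudely. Unlike [L2, CLL], we do use concavity.

*Remark 2.2.* The tools are borrowed.

- Doubling the variables with a concave modulus is the method of Ishii and Lions [IL]. We use its Riemannian form, based on variations of length, as in [AC, AX].
- The reflection in Section 3 is the mirror coupling of Kendall [K] and Cranston [Cr].
- Localizing a gradient estimate by a complete conformal metric is known for harmonic functions; compare [ThW].
- The hypothesis $\Gamma\subset\Gamma_1$ enters through the same trace inequality as in [Ch].
- Section 4 is a version of the known argument of [GW, LL, W].

What appears to be new is the pairing of the reflection with a dilation, which takes the place of uniform ellipticity. These are the two factors of the differential of a Kelvin transformation. The argument is thus related to the method of moving spheres and the comparison principles used in the flat case in [LL, L1, LNW].

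## 3. Interior gradient estimate

From now on $C$ denotes constants with the dependence stated in the theorem being proved. Let $\mathcal C$ be the set of symmetric matrices with eigenvalues in $\overline\Gamma$, and put
$$F(S)=f(\lambda(S))^{1/\alpha},\qquad \psi=\varphi^{1/\alpha},\qquad \langle a,S\rangle=\operatorname{tr}(aS).$$
Since $\alpha\le1$, the function $\psi$ is Lipschitz. Concavity is used only to provide a supporting plane.

**Lemma 3.1.** *For each $S_0\in\mathcal C$ there are a symmetric matrix $a\ge0$ with $\operatorname{tr}a=1$ and a number $0\le\mu\le1/F(I)$ such that*
$$\langle a,S\rangle\ge\mu F(S)\quad\text{for all }S\in\mathcal C,\quad\text{with equality at }S_0 .$$

*Proof.* We may assume $S_0=\operatorname{diag}(\lambda^0)$. The function $f^{1/\alpha}$ is concave, because it is positive in $\Gamma$, homogeneous of degree one, and has convex superlevel sets. So $\{(\lambda,t):\lambda\in\overline\Gamma,\ t\le f^{1/\alpha}(\lambda)\}$ is a convex cone. Let $\sum a_i\lambda_i\ge\mu t$ be a supporting half-space at $(\lambda^0,f^{1/\alpha}(\lambda^0))$.

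Letting $t\to-\infty$ gives $\mu\ge0$. Taking $t=0$ and $\lambda\in\Gamma_n$ gives $a_i\ge0$. Taking $\lambda=(1,\dots,1)$ gives $\sum a_i\ge\mu F(I)$. Thus $\sum a_i>0$, and we normalize this sum to be $1$. The matrix $a=\operatorname{diag}(a_i)$ works, since the diagonal of a symmetric matrix is a convex combination of the permutations of its eigenvalues (Schur and Birkhoff). $\square$

**A complete background metric.** Fix a coordinate ball $B=\{|z|<1\}$ centred at $0$, with $\overline B\subset B_{r/2}(0)$, and set
$$\rho=1-|z|^2,\qquad h=\rho^{-2}g_0 .$$
Around any $z_0\in B$ use the coordinates $\zeta$ given by $z=z_0+\rho(z_0)\zeta$, $|\zeta|<1/8$. Since $\rho(z)/\rho(z_0)=1-2z_0\cdot\zeta-\rho(z_0)|\zeta|^2$, the coefficients of $h$ in these coordinates are positive definite and bounded in $C^4$, uniformly in $z_0$. Hence
$$|Rm|+|\nabla Rm|+|\nabla^2Rm|+|\nabla\log\rho|\le C.\tag{3.1}$$
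Here and below, curvature, derivatives, tensor norms and $\operatorname{dist}$ refer to $h$. By the last bound, $\rho$ changes by a bounded factor along a curve of bounded length. So $(B,h)$ is complete, and the coordinate distance satisfies
$$|x-y|\le C_D\min\{\rho(x),\rho(y)\}\qquad\text{if }\operatorname{dist}(x,y)\le D.\tag{3.2}$$

Write $g=e^{-2w}h$. Then $w=w_0-\log\rho$, where $w_0=-\frac2{n-2}\log v\in C^2(\overline B)$. In an $h$-orthonormal frame, with $A=A_h$, equation (1.1) reads
$$W:=\nabla^2w+\nabla w\otimes\nabla w-\tfrac12|\nabla w|^2I+A\in\mathcal C,\qquad F(W)=b:=\psi e^{-2w}.\tag{3.3}$$
The number $L=\sup_B|\nabla w|$ is finite. Since $\rho(0)=1$ and $\nabla\rho(0)=0$, it suffices to prove
$$L\le C.\tag{3.4}$$
We may therefore assume that $L$ is large. As $e^{-2w}=\rho^2v^{4/(n-2)}\le C$, the function $b$ is Lipschitz with constant $CL$.

**The two-point maximum.** Let
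$$\omega(t)=\frac L3\,(t+1-e^{-t}),\qquad Z(x,y)=w(x)-w(y)-\omega(\operatorname{dist}(x,y)).$$
We have $L/3\le\omega'\le2L/3$. In particular $\sup Z>0$, by the definition of $L$. Since $L$ is large, (3.1) gives
$$Z(x,y)\le w_0(x)-w_0(y)-\frac L6\operatorname{dist}(x,y).$$
Along a maximizing sequence, therefore, $\operatorname{dist}(x,y)$ is bounded, and $|x-y|$ stays away from zero by the uniform continuity of $w_0$. By (3.2) the sequence remains in a compact subset of $B\times B$. Thus $Z$ attains its maximum at a pair $(x,y)$ with $d:=\operatorname{dist}(x,y)>0$.

Let $\gamma:[0,d]\to B$ be a minimizing geodesic from $y$ to $x$. We express all vectors and tensors in a parallel orthonormal frame along $\gamma$ with $e_1=\dot\gamma$. Given a smooth $V:[0,d]\to\mathbf R^n$, let $\ell(s)$ be the length of the curve $\gamma_s(t)=\exp_{\gamma(t)}(sV(t))$. The first and second variation formulas, with (3.1), give
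$$\ell'(0)=V_1(d)-V_1(0),\qquad \ell''(0)\le\int_0^d\Big(\sum_{i\ge2}\dot V_i^2+C|V|^2\Big)dt .$$
Length dominates distance and $\omega$ is increasing, so the function
$$s\mapsto w(\gamma_s(d))-w(\gamma_s(0))-\omega(\ell(s))$$
has a maximum at $s=0$. This holds even if $x$ is in the cut locus of $y$. The first derivative vanishes for every $V$, so
$$\nabla w(x)=\nabla w(y)=p\,e_1,\qquad p:=\omega'(d)\in[L/3,\,2L/3].$$
Put $X=\nabla^2w(x)$ and $Y=\nabla^2w(y)$. The second derivative is nonpositive, so
$$X(V(d),V(d))-Y(V(0),V(0))\le-\frac L3e^{-d}\big(V_1(d)-V_1(0)\big)^2+CL\int_0^d\Big(\sum_{i\ge2}\dot V_i^2+|V|^2\Big)dt.\tag{3.5}$$
Also, by (3.3),
$$W(x)=X+P+A(x),\qquad W(y)=Y+P+A(y),\qquad P=p^2\big(e_1\otimes e_1-\tfrac12I\big).\tag{3.6}$$

**Three variations.** Let $\xi\in\mathbf R^n$ be arbitrary.

(i) *The points are close.* Take $V=\dfrac{\sinh t}{\sinh d}\,\xi$. The integral in (3.5) is at most $|\xi|^2\coth d$, so $X\le CL\coth d\cdot I$. Since $\Gamma\subset\Gamma_1$,
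$$0\le\operatorname{tr}W(x)\le CL\coth d-\frac{n-2}2\,p^2 .$$
As $n\ge3$, we get $\tanh d\le C/L$. For large $L$ this means
$$d\le C/L\le1.\tag{3.7}$$

(ii) *Reflection.* Let $R=I-2e_1\otimes e_1$ and take $V=\xi-\frac{2t}d\,\xi_1e_1$. Then $V(0)=\xi$, $V(d)=R\xi$, and $\dot V_i=0$ for $i\ge2$. Since $4e^{-d}\ge1$, (3.5) gives $RXR-Y\le-\frac L3e_1\otimes e_1+CLd\,I$. Using $RPR=P$ and (3.7), we obtain
$$RW(x)R-W(y)\le-\frac L3\,e_1\otimes e_1+CI.\tag{3.8}$$

(iii) *Dilation.* Take $V=\sqrt{1+t}\,\xi$. Then (3.5) gives $(1+d)X-Y\le CLd\,I$. By (3.1) we have $|(1+d)A(x)-A(y)|\le Cd$. Hence
$$(1+d)W(x)-W(y)\le d\,(P+CL\,I).\tag{3.9}$$

**Conclusion.** Apply Lemma 3.1 with $S_0=W(y)$. Both $S=RW(x)R$ and $S=(1+d)W(x)$ lie in $\mathcal C$ and satisfy $F(S)\ge b(x)$. For either choice,
$$\langle a,S-W(y)\rangle\ge\mu\,(b(x)-b(y))\ge-CLd .$$
Pair (3.8) and (3.9) with $a$. Using (3.7) in the first and dividing by $d$ in the second, we find
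$$\frac L3\,a_{11}\le C,\qquad p^2\Big(\frac12-a_{11}\Big)\le CL .$$
Since $p\ge L/3$, it follows that
$$\frac12=a_{11}+\Big(\frac12-a_{11}\Big)\le\frac CL .$$
This proves (3.4), and with it Theorem 2.1. $\square$

*Remark 3.1.* The bound on $\sup v$ was used only for the Lipschitz constant of $b$, so it is not needed when $\varphi\equiv0$. In $\mathbf R^n$, scaling then gives $|\nabla\log v|(0)\le C/r$. Thus, for $C^2$ solutions, the Liouville theorem used in [W] is a consequence of the estimate.

## 4. Second derivative estimate

We keep the metric $h$ and put $u=e^w$. By (3.4) and the upper bound for $v$,
$$|\nabla u|+u^{-1}\le Cu.\tag{4.1}$$
Equation (3.3) becomes
$$F(U)=\frac\psi u,\qquad U=uW=\nabla^2u-\frac{|\nabla u|^2}{2u}I+uA .$$
Let $M$ be the supremum of $\nabla^2u(\xi,\xi)/u$ over all unit tangent vectors $\xi$ of $B$. From $\operatorname{tr}U\ge0$ we have $\Delta u\ge-Cu$, and hence
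$$|\nabla^2u|\le C\max\{M,1\}\,u.\tag{4.2}$$
It suffices to bound $M$. Indeed $v=(\rho u)^{-(n-2)/2}$, and $h$ agrees with $g_0$ to first order at $0$, so (4.1) and (4.2) then give (2.2).

We have $|u^{-1}\nabla^2u-W|\le C$, and $|W|=\rho^2|A_g|_{g_0}$ tends to zero at $\partial B$. So we may assume that $M\ge1$ and that $M$ is attained at a point $x_0\in B$, in a direction $e_1$. Complete $e_1$ to an orthonormal basis and extend it by parallel transport along the geodesics from $x_0$. Subscripts on $u$ denote covariant derivatives in this frame, and repeated indices are summed.

Near $x_0$ there is a smooth function $\tilde\psi\le\psi$, equal to $\psi$ at $x_0$, whose first two derivatives at $x_0$ are bounded by $C$. Indeed $\varphi$ has such a minorant, because it is Lipschitz and $\nabla^2\varphi\ge-Kg_0$, and the convex increasing function $t^{1/\alpha}$ lies above its tangent lines. Lemma 3.1 with $S_0=U(x_0)$ now gives
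$$G:=a_{ij}u_{ij}-\frac{|\nabla u|^2}{2u}+u\,a_{ij}A_{ij}-\frac{\mu\tilde\psi}{u}\ge0\quad\text{near }x_0,\qquad G(x_0)=0.$$
In particular $a_{ij}u_{ij}\le Cu$ at $x_0$. Moreover, the second derivative of $G$ along the geodesic in the direction $e_1$ is nonnegative at $x_0$. By (3.1), (4.1) and (4.2), this says
$$\frac1u\sum_k\big(u_{k1}^2+u_ku_{k11}\big)\le a_{ij}u_{ij11}+CMu.\tag{4.3}$$

On the other hand, $u_{11}-Mu$ has a maximum at $x_0$. At that point, therefore,
$$u_{11k}=Mu_k,\qquad a_{ij}u_{11ij}\le Ma_{ij}u_{ij}\le CMu .$$
The Ricci identities give $|u_{k11}-u_{11k}|\le Cu$ and $|u_{ij11}-u_{11ij}|\le CMu$. Substituting into (4.3), we obtain
$$M^2u=\frac{u_{11}^2}{u}\le CMu .$$
Hence $M\le C$, and Theorem 2.2 is proved. $\square$
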